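# Deformations of the tangent bundles of compact ball quotient surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct compact quotients of the complex two-ball whose holomorphic tangent bundles move in positive-dimensional families with fixed determinant. Ball quotients were the only surfaces of general type not covered by the non-rigidity theorem of Cheung, Wong and Yau. The expected dimension of the deformation space is zero, but we show that its actual dimension can grow linearly with the Euler number. This is the largest possible order of growth.

## Contents

§0. Introduction

§1. The space $\mathrm{Def}(Y)$

- 1.1 The bundle of trace-free endomorphisms
- 1.2 Definition of $\mathrm{Def}(Y)$
- 1.3 Relation to [CWY] and [P]

§2. Invariant deformations

- 2.1 Actions of reflection type
- 2.2 Review of the holomorphic Lefschetz formula
- 2.3 A lower bound for $d(Y)$

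§3. Non-rigid tangent bundles

- 3.1 Lattices with a complex reflection
- 3.2 Case of arithmetic lattices
- 3.3 Examples
- 3.4 The threefold $\mathbf P(T)$

List of notation

References

## 0. Introduction

In this paper, we show that the holomorphic tangent bundle of a compact quotient of the complex two-ball $B$ need not be rigid. The surface and the determinant of the bundle are kept fixed, so twisting by a varying line bundle does not count as a deformation.

For all other surfaces of general type, Cheung–Wong–Yau ([CWY]) deduced non-rigidity from the Riemann–Roch theorem. For a ball quotient their count gives zero. Peternell ([P]) showed that first order deformations then exist precisely when the surface has a non-zero holomorphic quadratic differential. However, the obstruction space has the same dimension as the space of first order deformations. To our knowledge, it has remained open whether the tangent bundle of any ball quotient has an actual deformation.

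The following is an example. Let $\zeta=e^{2\pi i/7}$, and let $\Gamma$ be the group of matrices in $\mathrm{GL}(3,\mathbf Z[\zeta])$ which are congruent to $1$ modulo $3$ and preserve the Hermitian form
$$|z_1|^2+|z_2|^2-(\zeta+\zeta^{-1})|z_3|^2 .$$
Then the tangent bundle of $\Gamma\backslash B$ belongs to a positive-dimensional family of pairwise non-isomorphic bundles with the same determinant.

In Section 1, we review the deformation space $\mathrm{Def}(Y)$ of the tangent bundle of a ball quotient $Y$. Its dimension $d(Y)$ is at most $45c_2(Y)+3$.

In Section 2, we consider a cyclic group $A$ acting on $Y$ by complex reflections, and count only the $A$-invariant deformations and obstructions. These two numbers need not be equal. We obtain
$$d(Y)\ \ge\ \frac1{4|A|}\sum_F m(F)\,(r(F)-1)(r(F)-5)$$
(Theorem 2.3.1). Here $F$ runs over the fixed curves and isolated fixed points of the non-trivial elements of $A$, $r(F)$ is the order of the subgroup fixing $F$ pointwise, and $m(F)$ is a positive integer.

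In Section 3, we apply this to lattices. Every cocompact lattice in $\mathrm{PU}(2,1)$ which contains a complex reflection of order $r\ge7$ prime to $6$ has a torsion-free subgroup of finite index with $d>0$ (Theorem 3.1.1). This applies to arithmetic and to non-arithmetic lattices. In the arithmetic examples, we also construct a surface $Y$ with unramified coverings $Y_n\to Y$ of every degree $n$ such that $d(Y_n)\ge n$ (Theorem 3.2.2). As an application, the rigidity theorem of Calabi–Vesentini fails for the locally homogeneous projective threefolds $\Gamma\backslash \mathrm U(2,1)/\mathrm U(1)^3$ (Section 3.4).

Counting invariant deformations by an equivariant index is a standard method in gauge theory (see, for example, Fintushel–Stern [FS]). The observation made here is that, for the tangent bundle of a ball quotient, this index changes sign at reflections of order $5$.

## 1. The space $\mathrm{Def}(Y)$

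Fix a Hermitian form of signature $(2,1)$ on $\mathbf C^3$, with unitary group $\mathrm U(2,1)$. Let $B$ be the set of negative lines. It is isomorphic to the unit ball of $\mathbf C^2$, and its tangent space at $\ell$ is $\mathrm{Hom}(\ell,\ell^\perp)$.

By a *ball quotient*, we mean a surface $Y=\Gamma\backslash B$, where $\Gamma$ is a torsion-free cocompact lattice in $\mathrm U(2,1)$ or in $\mathrm{PU}(2,1)$. We endow $Y$ with the Bergman metric. Its canonical bundle $K$ is ample, and $c_1^2(Y)=3c_2(Y)$. The group $\mathrm{Aut}(Y)$ is finite and acts by isometries.

### 1.1. The bundle of trace-free endomorphisms

**1.1.1.** Let $T$ and $\Omega$ be the holomorphic tangent and cotangent bundles of a ball quotient $Y$. Let $\mathcal E\subset \mathcal End(T)$ be the bundle of trace-free endomorphisms. Since $T$ has rank two,
$$\mathcal E\simeq\mathcal E^*\simeq \mathrm{Sym}^2\Omega\otimes K^{-1}.$$

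**Lemma 1.1.2.** *We have $H^0(Y,\mathcal E)=0$ and $\chi(Y,\mathcal E)=0$. Consequently,*
$$h^1(Y,\mathcal E)=h^2(Y,\mathcal E)=h^0(Y,\mathrm{Sym}^2\Omega).$$

*Proof.* The metric is Kähler–Einstein, so the mean curvature of $\mathcal E$ is zero. By Bochner's formula, every holomorphic section of $\mathcal E$ is parallel ([Ko] Chapter III, §1). The holonomy group is $\mathrm U(2)$, so a parallel endomorphism is a scalar. Hence $H^0(Y,\mathcal E)=0$.

We have $c_1(\mathcal E)=0$ and $c_2(\mathcal E)=4c_2-c_1^2$. The Riemann–Roch theorem and Noether's formula give

$$\chi(Y,\mathcal E)=3\chi(\mathcal O_Y)+c_1^2-4c_2=\tfrac54\,(c_1^2-3c_2). \tag{1}$$

This is zero. The last assertion follows by Serre duality. ∎

Note that (1) holds for every smooth projective surface.

**Proposition 1.1.3.** *We have $h^1(Y,\mathcal E)\le 45c_2(Y)+3$.*

*Proof.* By [B], $K^5$ is very ample. Take a smooth curve $C\in|K^5|$, and let $V=\mathrm{Sym}^2\Omega|_C$. The bundle $K^4$ has a non-zero section by the Riemann–Roch theorem, and $H^0(Y,\mathcal E)=0$. Hence $\mathrm{Sym}^2\Omega\otimes K^{-5}=\mathcal E\otimes K^{-4}$ has no non-zero section. It follows that $h^0(Y,\mathrm{Sym}^2\Omega)\le h^0(C,V)$.

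Let $V'\subset V$ be the subsheaf generated by the global sections, and let $e\le3$ be its rank. It contains $\mathcal O_C^{\,e}$ with a quotient of length $\deg V'$. Hence $h^0(C,V)=h^0(C,V')\le \deg V'+3$.

The metric has negative holomorphic bisectional curvature, so $V$ is ample. Therefore $\deg V'\le\deg V=15c_1^2=45c_2$. Now apply Lemma 1.1.2. ∎

### 1.2. Definition of $\mathrm{Def}(Y)$

**1.2.1.** Let $\mathcal A^i$ be the space of smooth $\mathcal E$-valued $(0,i)$-forms on $Y$, and let $\mathcal H^i\simeq H^i(Y,\mathcal E)$ be the subspace of harmonic forms. Let $H$ be the harmonic projection and $G$ the Green operator.

For $a\in\mathcal A^1$, the operator $\bar\partial+a$ defines a holomorphic structure on the smooth bundle underlying $T$ if and only if $\bar\partial a+a\wedge a=0$. Since $a$ is trace-free, the determinant of this holomorphic bundle is $K^{-1}$.

For $t\in\mathcal H^1$, put
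$$a_1(t)=t,\qquad a_n(t)=-\bar\partial^*G\sum_{i+j=n}a_i(t)\wedge a_j(t)\quad(n\ge2).$$

**1.2.2.** We use Kuranishi's theorem for vector bundles in the following form ([Ko] Chapter VII, §§2–3; [FM] Chapter IV, §1). There is an open ball $U\subset\mathcal H^1$ centered at $0$ with the properties (i)–(iii) below.

(i) The series $a(t)=\sum_{n\ge1}a_n(t)$ converges for $t\in U$. The sum is smooth on $Y\times U$ and holomorphic in $t$.

(ii) Define a holomorphic map by
$$\kappa:U\to\mathcal H^2\;;\;t\mapsto H(a(t)\wedge a(t)).$$
Then $\bar\partial+a(t)$ is integrable if and only if $\kappa(t)=0$.

(iii) The resulting bundles $E_t$, for $t\in\kappa^{-1}(0)$, form a versal holomorphic family of deformations of $E_0=T$ with fixed determinant.

We denote the germ of $\kappa^{-1}(0)$ at $0$ by $\mathrm{Def}(Y)$, and its dimension by $d(Y)$. We say that $T$ is *rigid* if $d(Y)=0$.

The next lemma is standard. It shows that $d(Y)$ counts isomorphism classes of bundles.

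**Lemma 1.2.3.** *If $U$ is sufficiently small, the bundles $E_t$ for $t\in\kappa^{-1}(0)$ are pairwise non-isomorphic. Only finitely many of them are isomorphic to the tensor product of $T$ with a line bundle.*

*Proof.* Let $u:E_s\to E_t$ be an isomorphism, regarded as a smooth section of $\mathcal End(T)$. Then $\bar\partial u=u\,a(s)-a(t)\,u$. Write $u=c\cdot\mathrm{id}+u_0$, with $c\in\mathbf C$ and with $u_0$ orthogonal to $\mathrm{id}$ in $L^2$. We have
$$\bar\partial u_0=c\,(a(s)-a(t))+u_0\,a(s)-a(t)\,u_0 .$$
By 1.2.1, $\bar\partial^*a(s)=\bar\partial^*a(t)=0$. Taking the inner product with $\bar\partial u_0$, we obtain $\|\bar\partial u_0\|\le\varepsilon\|u_0\|$, where $\varepsilon\to0$ as $U$ shrinks.

By Lemma 1.1.2, the kernel of $\bar\partial$ on the sections of $\mathcal End(T)$ is $\mathbf C\cdot\mathrm{id}$. Hence $\|u_0\|\le C\|\bar\partial u_0\|$ for a constant $C$ depending only on $Y$. If $C\varepsilon<1$, then $u_0=0$. Thus $c\neq0$ and $a(s)=a(t)$. Applying $H$, we get $s=t$.

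If $E_t\simeq T\otimes L$, then $L^2\simeq\mathcal O_Y$ by comparison of determinants. There are only finitely many such $L$. ∎

**Lemma 1.2.4.** *Let $f:Y'\to Y$ be a finite unramified covering, and let $\kappa'$ be the map of 1.2.2 for $Y'$. Then $\kappa'(f^*t)=f^*\kappa(t)$ for small $t$. In particular:*

(1) $d(Y')\ge d(Y)$.

(2) *The map $\kappa$ is $\mathrm{Aut}(Y)$-equivariant.*

*Proof.* The map $f$ is a local isometry, and it identifies $f^*T$ with the tangent bundle of $Y'$. Hence $f^*$ commutes with products, $\bar\partial$ and $\bar\partial^*$. It sends an eigenform of the Laplacian to an eigenform with the same eigenvalue, so it also commutes with $H$ and $G$. The formula follows from the recursion in 1.2.1.

Since $f^*$ is injective, we have (1). The case $Y'=Y$ gives (2). ∎

### 1.3. Relation to [CWY] and [P]

**1.3.1.** For a surface of general type which is not a ball quotient, we have $c_1^2<3c_2$. Formula (1) in the proof of Lemma 1.1.2 then gives $h^1(\mathcal E)>h^2(\mathcal E)$, so the zero set of $\kappa$ has positive dimension. This is the theorem of [CWY].

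For a ball quotient, $\kappa$ is a map between spaces of the same dimension, and its zero set could be the origin alone. The relation between the obstructions and quadratic differentials was pointed out in [CWY]. The equalities in Lemma 1.1.2 are contained in [P] Section 3, where the compact Kähler surfaces with $H^1(\mathcal E)=0$ are determined. They are $\mathbf P^2$ and the ball quotients without quadratic differentials. Huh–Jeong ([HJ]) have recently studied the corresponding question for logarithmic tangent bundles.

These results do not decide whether $d(Y)$ can be positive for a ball quotient $Y$.

**Remark 1.3.2.** The bundle $T$ is stable, because it has an irreducible Hermite–Einstein connection ([Ko] Chapter V, §8). Stability is an open condition. Hence $d(Y)$ is also the dimension at $T$ of the moduli space of stable bundles with determinant $K^{-1}$.

## 2. Invariant deformations

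In this section, $Y$ is a ball quotient and $A\subset\mathrm{Aut}(Y)$ is a cyclic subgroup. The group $A$ acts naturally on $T$ and on $\mathcal E$.

### 2.1. Actions of reflection type

**2.1.1.** We say that the action of $A$ is *of reflection type* if the following holds. For every $\sigma\in A\smallsetminus\{1\}$ and every fixed point $y$ of $\sigma$, the differential $d\sigma_y$ either is a scalar or has the eigenvalue $1$.

We assume this in the rest of Section 2.

**2.1.2.** Let $y\in Y$ have a non-trivial stabilizer $A_y$, and let $\sigma$ generate $A_y$. Use ball coordinates centered at a point over $y$. In these coordinates $\sigma$ is a unitary linear map. After a unitary change of coordinates, it is
$$(z_1,z_2)\mapsto(\xi z_1,\xi z_2)\qquad\text{or}\qquad(z_1,z_2)\mapsto(\xi z_1,z_2),$$
where $\xi$ is a root of unity of order $|A_y|$.

The stabilizers of points near $y$ are contained in $A_y$. Hence, near $y$, the set of points with non-trivial stabilizer is $\{y\}$ in the first case and $\{z_1=0\}$ in the second. All points of this set have stabilizer $A_y$.

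It follows that the set of points of $Y$ with non-trivial stabilizer is a finite disjoint union of points and smooth compact curves. Let $\mathcal F$ be the set of its connected components. The stabilizer is constant along each $F\in\mathcal F$. We denote it by $A_F$, and put $r(F)=|A_F|$.

The group $A_F$ acts on the normal bundle $N_F$ by scalars, through an isomorphism $\xi_F$ from $A_F$ onto the group of $r(F)$-th roots of unity. For $\sigma\ne1$, the fixed set $Y^\sigma$ is the union of those $F$ for which $\sigma\in A_F$.

**2.1.3.** Put $m(F)=1$ if $F$ is a point, and $m(F)=p_a(F)-1$ if $F$ is a curve of genus $p_a(F)$. Define
$$\delta(Y,A)=\frac1{4|A|}\sum_{F\in\mathcal F}m(F)\,(r(F)-1)(r(F)-5).$$

**Lemma 2.1.4.** *Let $F\in\mathcal F$ be a curve. Then $m(F)\ge1$, $\deg T_F=-2m(F)$, and $\deg N_F=-m(F)$.*

*Proof.* By 2.1.2, $F$ is locally the disc $\{z_1=0\}$ in the ball. So it inherits a hyperbolic metric, and its genus is at least two.

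The invariant volume forms of the ball and of the disc have densities $(1-|z_1|^2-|z_2|^2)^{-3}$ and $(1-|z_2|^2)^{-2}$, respectively. Comparing their curvature forms on the disc, we get
$$\deg K|_F=\tfrac32\deg K_F=3m(F).$$
By adjunction, $\deg N_F=2m(F)-3m(F)=-m(F)$. ∎

### 2.2. Review of the holomorphic Lefschetz formula

**2.2.1.** For $\sigma\in A$, let
$$\lambda(\sigma)=\sum_i(-1)^i\,\mathrm{tr}\bigl(\sigma\mid H^i(Y,\mathcal E)\bigr).$$
Here $\sigma$ acts on sections by $(\sigma s)(y)=\sigma\cdot s(\sigma^{-1}y)$. The holomorphic Lefschetz formula ([AS] §4) states that
$$\lambda(\sigma)=\sum_{F}\int_F\frac{\mathrm{ch}_\sigma(\mathcal E|_F)\,\mathrm{td}(F)}{\sum_j(-1)^j\,\mathrm{ch}_\sigma(\bigwedge^jN_F^*)},$$
where $F$ runs over the components of $Y^\sigma$. For a bundle $V$ on $F$ which is the sum of eigenbundles $V_\mu$ of $\sigma$ with eigenvalues $\mu$, we have written $\mathrm{ch}_\sigma(V)=\sum_\mu\mu\,\mathrm{ch}(V_\mu)$.

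**Proposition 2.2.2.** *Let $F\in\mathcal F$, let $\sigma\in A_F\smallsetminus\{1\}$, and let $\xi=\xi_F(\sigma)$. The contribution of $F$ to $\lambda(\sigma)$ is*
$$\frac{3}{(1-\xi^{-1})^2}\ \ \text{if $F$ is a point},\qquad\frac{3m(F)}{(1-\xi)^2}\ \ \text{if $F$ is a curve}.$$

*Proof.* Put $w=\xi^{-1}$.

If $F$ is a point, $\sigma$ acts on the tangent space by a scalar. Hence it acts trivially on the fiber of $\mathcal E$. The numerator in 2.2.1 is $3$, and the denominator is $(1-w)^2$.

Let $F$ be a curve, and put $x=c_1(N_F)$. By Lemma 2.1.4, $c_1(T_F)=2x$, so $\mathrm{td}(F)=1+x$. The eigenspaces of $\sigma$ give $T|_F=T_F\oplus N_F$, and hence
$$\mathcal E|_F=\mathcal O_F\oplus(N_F\otimes T_F^*)\oplus(N_F^*\otimes T_F).$$
Since $x^2=0$, we have
$$\mathrm{ch}_\sigma(\mathcal E|_F)=1+w^{-1}e^{-x}+we^{x}=(1+w+w^{-1})+(w-w^{-1})x,$$
$$\frac1{1-we^{-x}}=\frac1{1-w}-\frac{w}{(1-w)^2}\,x.$$
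The coefficient of $x$ in the integrand is therefore
$$\frac{1+2w}{1-w}-\frac{1+w+w^2}{(1-w)^2}=-\frac{3w^2}{(1-w)^2}=-\frac3{(1-\xi)^2}.$$
Finally, $\int_Fx=-m(F)$. ∎

**Lemma 2.2.3.** *For $r\ge2$, we have*
$$\sum_{\xi^r=1,\ \xi\ne1}\frac1{(1-\xi)^2}=-\frac{(r-1)(r-5)}{12}.$$

*Proof.* The numbers $1/(1-\xi)$ are the roots of the polynomial $u^r-(u-1)^r$. Their first two elementary symmetric functions are $e_1=(r-1)/2$ and $e_2=(r-1)(r-2)/6$. The required sum is $e_1^2-2e_2$. ∎

### 2.3. A lower bound for $d(Y)$

**Theorem 2.3.1.** *Let $A$ be a cyclic group of automorphisms of a ball quotient $Y$, whose action is of reflection type. Then*
$$d(Y)\ \ge\ \dim H^1(Y,\mathcal E)^A-\dim H^2(Y,\mathcal E)^A\ =\ \delta(Y,A).$$
*In particular, $\delta(Y,A)$ is an integer.*

The inequality is proved in 2.3.2, and the equality in 2.3.3.

**2.3.2.** By Lemma 1.2.4 (2), $\kappa$ maps $U\cap(\mathcal H^1)^A$ into $(\mathcal H^2)^A$. Hence $\kappa^{-1}(0)\cap(\mathcal H^1)^A$ is defined in $U\cap(\mathcal H^1)^A$ by $\dim(\mathcal H^2)^A$ holomorphic equations. It contains $0$. So its dimension at $0$ is at least $\dim(\mathcal H^1)^A-\dim(\mathcal H^2)^A$.

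**2.3.3.** By Lemma 1.1.2, $H^0(Y,\mathcal E)=0$ and $\lambda(1)=0$. Averaging traces over $A$, we obtain
$$\dim H^1(Y,\mathcal E)^A-\dim H^2(Y,\mathcal E)^A=-\frac1{|A|}\sum_{\sigma\ne1}\lambda(\sigma).$$
We collect the terms on the right according to $F\in\mathcal F$. As $\sigma$ runs over $A_F\smallsetminus\{1\}$, each of $\xi_F(\sigma)$ and $\xi_F(\sigma)^{-1}$ runs once over the non-trivial $r(F)$-th roots of unity. By Proposition 2.2.2 and Lemma 2.2.3,
$$\sum_{\sigma\ne1}\lambda(\sigma)=-\frac14\sum_{F\in\mathcal F}m(F)\,(r(F)-1)(r(F)-5).$$
This proves Theorem 2.3.1. ∎

**Remark 2.3.4.** Assume that every $F\in\mathcal F$ is a curve with $A_F=A$. In this case the formula has a second derivation, which explains the number $5$.

Let $r=|A|$ and $m=\sum_Fm(F)$. The quotient $S=Y/A$ is smooth. Let $D\subset S$ be the branch curve. By Lemma 2.1.4 and the ramification formula,
$$D^2=-rm,\qquad 3c_2(S)-c_1^2(S)=\frac{(r-1)^2}{r}\,m.$$
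Thus $S$ lies strictly below the line $c_1^2=3c_2$ when $m>0$.

In the local coordinates $(z_1^r,z_2)$ of $S$, the invariant sections of $\mathcal E$ are the trace-free endomorphisms of $T_S$ which preserve $T_D$ along $D$. The quotient of the sheaf of all trace-free endomorphisms by this subsheaf is $\mathcal Hom(T_D,N_D)$. Its Euler characteristic is $-(r-1)m$. Applying formula (1) in the proof of Lemma 1.1.2 to $S$, we find that the invariant count is
$$\frac54\cdot\frac{(r-1)^2}{r}\,m-(r-1)m=\frac{(r-1)(r-5)}{4r}\,m.$$
The first term is the count of [CWY] for $S$. The second accounts for retaining the line subbundle $T_D\subset T_S|_D$. The first is larger exactly when $r>5$.

## 3. Non-rigid tangent bundles

In this section, $r\ge7$ is an integer prime to $6$. Every divisor $r'>1$ of $r$ is then at least $5$, so that $(r'-1)(r'-5)\ge0$.

A *complex reflection of order $r$* is a diagonalizable element of $\mathrm U(2,1)$ with eigenvalues $(\zeta,1,1)$, where $\zeta$ is a primitive $r$-th root of unity. We use the same term for its image in $\mathrm{PU}(2,1)$. Its fixed set in $B$ is a disc or a point.

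### 3.1. Lattices with a complex reflection

**Theorem 3.1.1.** *Let $\Lambda$ be a cocompact lattice in $\mathrm{PU}(2,1)$ which contains a complex reflection $g$ of order $r$.*

(1) *There is a torsion-free subgroup $\Gamma\subset\Lambda$ of finite index such that $d(\Gamma'\backslash B)>0$ for every subgroup $\Gamma'\subset\Gamma$ of finite index.*

(2) *If $g$ fixes a disc, the numbers $d(\Gamma'\backslash B)$ in* (1) *are unbounded.*

The proof occupies 3.1.2–3.1.4. The automorphism induced by $g$ on a ball quotient may have fixed points which do not come from the fixed set of $g$ in $B$. The following lemma controls all of them.

**Lemma 3.1.2.** *Let $\Gamma\subset\mathrm U(2,1)$ be a torsion-free cocompact lattice normalized by a complex reflection $g$ of order $r$, with eigenvalues $(\zeta,1,1)$. Assume that there are a subring $R\subset\mathbf C$ and a maximal ideal $\mathfrak m\subset R$ satisfying the following conditions* (i) *and* (ii).

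(i) *The ring $R$ contains $\zeta$ and the entries of $g$ and of all elements of $\Gamma$.*

(ii) *We have $r\notin\mathfrak m$, and every element of $\Gamma$ is congruent to $1$ modulo $\mathfrak m$.*

*Then $A=\langle g\rangle$ acts faithfully on $Y=\Gamma\backslash B$, the action is of reflection type, and $\delta(Y,A)>0$.*

*Proof.* We first prove the following.

**Claim.** An element $h\in\Gamma g^j$ of finite order has eigenvalues $(\zeta^j,1,1)$.

Since $g$ normalizes $\Gamma$, we have $h^r\in\Gamma$. As $\Gamma$ is torsion-free, $h^r=1$. So the eigenvalues of $h$ are powers of $\zeta$. By (ii), the characteristic polynomial of $h$ is congruent to $(X-\zeta^j)(X-1)^2$ modulo $\mathfrak m$. The $r$-th roots of unity remain distinct in $R/\mathfrak m$, because $r\notin\mathfrak m$. This proves the Claim.

Now let $0<j<r$, and assume that $g^j$ fixes the image $y\in Y$ of a point $\ell\in B$. Then some $h\in\Gamma g^j$ fixes $\ell$. The group $\Gamma A$ is discrete, and the stabilizer of $\ell$ in $\mathrm U(2,1)$ is compact. Hence $h$ has finite order.

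By the Claim, $h$ acts on the line $\ell$ by $1$ or by $\zeta^j$. Accordingly, its eigenvalues on $\mathrm{Hom}(\ell,\ell^\perp)$ are $(\zeta^j,1)$ or $(\zeta^{-j},\zeta^{-j})$. These are the eigenvalues of the differential of $g^j$ at $y$. Hence the action is faithful and of reflection type.

Every $r(F)$ divides $r$, so every term of $\delta(Y,A)$ is non-negative. Since $g$ has a fixed point in $B$, some $F$ has $r(F)=r$. The term of this $F$ is positive. ∎

**3.1.3.** We prove Theorem 3.1.1 (1).

Let $\tilde\Lambda$ be the group of elements of $\mathrm U(2,1)$ which lie over $\Lambda$ and whose determinants are $r$-th roots of unity. It is a finite central extension of $\Lambda$, and hence a cocompact lattice in $\mathrm U(2,1)$. It contains the lift of $g$ with eigenvalues $(\zeta,1,1)$, which we also denote by $g$.

The group $\tilde\Lambda$ is finitely generated. Hence the ring $R$ generated by $\zeta$, $1/r$ and the entries of its elements is a finitely generated $\mathbf Z$-algebra. Take any maximal ideal $\mathfrak m$ of $R$. Then $R/\mathfrak m$ is a finite field, and $r\notin\mathfrak m$.

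By Selberg's lemma ([Al]), $\tilde\Lambda$ has a torsion-free normal subgroup of finite index. Let $\Gamma$ be its intersection with the kernel of $\tilde\Lambda\to\mathrm{GL}(3,R/\mathfrak m)$. Then $\Gamma$ maps isomorphically onto a subgroup of finite index in $\Lambda$, and it satisfies the assumptions of Lemma 3.1.2. By Theorem 2.3.1,
$$d(\Gamma\backslash B)\ge\delta(\Gamma\backslash B,A)>0 .$$
The assertion for $\Gamma'$ follows from Lemma 1.2.4 (1).

**3.1.4.** We prove Theorem 3.1.1 (2).

Let $\mathbf D\subset B$ be the disc fixed by $g$, and let $\Sigma$ be its stabilizer in $\Gamma$. Let $F\in\mathcal F$ be the curve containing the image of $\mathbf D$. Since $F$ is smooth, $\mathbf D$ is a connected component of the inverse image of $F$ in $B$. Hence $F=\Sigma\backslash\mathbf D$. As $F$ is compact, $\Sigma$ is infinite.

Let $\Gamma'\subset\Gamma$ be a subgroup of finite index which is normal in $\tilde\Lambda$. Lemma 3.1.2 applies to $\Gamma'$ as well. The corresponding fixed curve is $F'=(\Sigma\cap\Gamma')\backslash\mathbf D$, and $m(F')=[\Sigma:\Sigma\cap\Gamma']\,m(F)$. Therefore
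$$d(\Gamma'\backslash B)\ \ge\ \frac{(r-1)(r-5)}{4r}\,[\Sigma:\Sigma\cap\Gamma'].$$
The finitely generated linear group $\tilde\Lambda$ is residually finite, so this index can be made arbitrarily large. This completes the proof of Theorem 3.1.1. ∎

### 3.2. Case of arithmetic lattices

**3.2.1.** Let $k\subset\mathbf C$ be a CM field containing $\zeta=e^{2\pi i/r}$, and let $k^+$ be its maximal real subfield. Note that $k^+\ne\mathbf Q$. Let
$$\psi=b_1|z_1|^2+b_2|z_2|^2+b_3|z_3|^2\qquad(b_i\in k^+,\quad b_1,b_2>0>b_3)$$
be a Hermitian form which is definite at all the other real places of $k^+$. We take $\psi$ as the form defining $B$.

The group $\Lambda=\mathrm U(\psi,\mathcal O_k)$ is a cocompact lattice in $\mathrm U(2,1)$ ([BH]). It contains the complex reflection $g=\mathrm{diag}(\zeta,1,1)$, which fixes the disc $\mathbf D=\{z_1=0\}$. Put $A=\langle g\rangle$.

For a positive multiple $N$ of $3$, let $\Lambda(N)$ be the principal congruence subgroup of level $N$. It is normal in $\Lambda$, and it is torsion-free by Minkowski's lemma. It satisfies the assumptions of Lemma 3.1.2, with $R=\mathcal O_k$ and with $\mathfrak m$ a prime ideal over $3$. Hence, by Theorem 2.3.1,
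$$d(\Lambda(N)\backslash B)>0 .$$

**Theorem 3.2.2.** *In the situation of 3.2.1, there is a multiple $N$ of $3$ such that $Y=\Lambda(N)\backslash B$ has the following property. For every $n\ge1$, there is a connected cyclic unramified covering $Y_n\to Y$ of degree $n$ with*
$$\frac{c_2(Y_n)}{c_2(Y)}\ =\ n\ \le\ d(Y_n)\ \le\ 45\,c_2(Y_n)+3 .$$

The upper bound follows from Proposition 1.1.3. The lower bound is proved in 3.2.3–3.2.5.

**3.2.3.** We use the following theorem of Kazhdan and Shimura ([Ka], [Sh]; see also [BW] Chapter VIII, §5). For $k$ and $\psi$ as in 3.2.1, there is a non-zero holomorphic $1$-form on $B$ which is invariant under a congruence subgroup of $\mathrm{SU}(\psi,\mathcal O_k)$.

The determinant of an element of $\Lambda(3)$ is an algebraic integer all of whose conjugates have absolute value $1$. So it is a root of unity, and it equals $1$ because it is congruent to $1$ modulo $3$. Hence the above form is invariant under some $\Lambda(N_0)$.

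**Lemma 3.2.4.** *There is a multiple $N$ of $3$ such that $H^1(\Lambda(N)\backslash B,\mathbf Q)^A\ne0$.*

*Proof.* We use the familiar device of translating a form by a rational element before restricting it (cf. [O]).

Let $\omega$ be a form as in 3.2.3. The group $\mathrm U(2,1)$ is transitive on pairs consisting of a point of $B$ and a complex tangent line at that point. Hence the set of $\gamma\in\mathrm U(2,1)$ for which the pullback of $\gamma^*\omega$ to $\mathbf D$ is non-zero is open and non-empty. By the Cayley transform, $\mathrm U(\psi,k)$ is dense in $\mathrm U(2,1)$. So we can take such a $\gamma$ with entries in $k$.

The form $\gamma^*\omega$ is invariant under $\gamma^{-1}\Lambda(N_0)\gamma$, which contains some $\Lambda(N)$. Put
$$\omega'=\sum_{\sigma\in A}\sigma^*\gamma^*\omega .$$
This form is invariant under $\Lambda(N)$ and under $A$. Since $A$ fixes $\mathbf D$ pointwise, the pullback of $\omega'$ to $\mathbf D$ is $r$ times that of $\gamma^*\omega$. Hence $\omega'\ne0$.

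A non-zero holomorphic $1$-form on a compact Kähler manifold is closed and has a non-zero cohomology class. So the $A$-invariant part of $H^1$ is non-zero over $\mathbf C$, and hence over $\mathbf Q$. ∎

**3.2.5.** Take $N$ as in Lemma 3.2.4. Let $\Gamma=\Lambda(N)$, $Y=\Gamma\backslash B$, and $\Delta=\Gamma A=\Gamma\rtimes A$.

We have $H^1(\Delta,\mathbf Q)=H^1(Y,\mathbf Q)^A\ne0$, so there is a surjective homomorphism $\varphi:\Delta\to\mathbf Z$. It vanishes on every finite subgroup. In particular, $\varphi(A)=0$ and $\varphi(\Gamma)=\mathbf Z$. Put
$$\Gamma_n=\Gamma\cap\varphi^{-1}(n\mathbf Z),\qquad Y_n=\Gamma_n\backslash B .$$
Then $\Gamma_n$ is normal in $\Delta$, and $Y_n\to Y$ is an $A$-equivariant cyclic covering of degree $n$. Lemma 3.1.2 applies to $\Gamma_n$.

Let $\ell\in B$, and let $\Delta_\ell$ be its stabilizer in $\Delta$. The stabilizer in $A$ of the image of $\ell$ in $Y$ is the image of $\Delta_\ell$ under $\Delta\to A$. For $Y_n$, it is the image of $\Delta_\ell\cap\Gamma_nA$. Since $\Delta_\ell$ is finite,
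$$\Delta_\ell\subset\mathrm{Ker}\,\varphi\subset\varphi^{-1}(n\mathbf Z)=\Gamma_nA .$$
So the two stabilizers coincide.

Consequently, the components of the fixed loci in $Y_n$ are exactly the components $F'$ of the inverse images of the $F\in\mathcal F$, and $r(F')=r(F)$. The covering is unramified of degree $n$, so the numbers $m(F')$ for the components over a given $F$ add up to $n\,m(F)$. By Theorem 2.3.1,
$$d(Y_n)\ \ge\ \delta(Y_n,A)\ =\ n\,\delta(Y,A)\ \ge\ n ,$$
because $\delta(Y,A)$ is a positive integer. This completes the proof of Theorem 3.2.2. ∎

### 3.3. Examples

**3.3.1.** *Example.* Let $r=7$, $k=\mathbf Q(\zeta)$, and
$$\psi=|z_1|^2+|z_2|^2-(\zeta+\zeta^{-1})|z_3|^2 .$$
The number $2\cos(2\pi/7)$ is positive. Its conjugates $2\cos(4\pi/7)$ and $2\cos(6\pi/7)$ are negative. So $\psi$ is as in 3.2.1, and the tangent bundle of $\Lambda(3)\backslash B$ is not rigid. This is the surface described in the Introduction.

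**3.3.2.** *Example.* Consider the Deligne–Mostow group with weights
$$\mu=\tfrac1{42}(13,15,15,15,26).$$
For $i\ne j$, the number $1-\mu_i-\mu_j$ is $1/3$, $1/14$ or $1/42$ if $\mu_i\ne\mu_j$, and it is $2/7$ if $\mu_i=\mu_j$. Hence Mostow's half-integrality condition holds, and the group is a lattice in $\mathrm{PU}(2,1)$ ([M]). It is cocompact, because no partial sum of the weights equals $1$.

The fractional parts of the numbers $5\mu_i$ add up to $3$, whereas arithmeticity would require $1$ or $4$ ([DM] §12). So the lattice is not arithmetic.

The monodromy around the collision of two points with weights $15/42$ and $26/42$ is a complex reflection of order $42$ which fixes a disc. Its sixth power has order $7$. Thus both parts of Theorem 3.1.1 apply to this lattice.

**Remark 3.3.3.** We have not classified the ball quotients with non-rigid tangent bundle. The argument needs torsion in a commensurable lattice, and it gives only a lower bound for $d(Y)$. In particular, we do not know whether $H^0(Y,\mathrm{Sym}^2\Omega)\ne0$ always implies $d(Y)>0$.

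### 3.4. The threefold $\mathbf P(T)$

**3.4.1.** Let $\Gamma\subset\mathrm U(2,1)$ be a torsion-free cocompact lattice, and let $Y=\Gamma\backslash B$. The complex structure of $Y$ is rigid, by Calabi–Vesentini ([CV]).

The bundle $\mathbf P(T)$ of tangent lines of $Y$ is a projective threefold. It is the quotient by $\Gamma$ of the flag domain $\mathrm U(2,1)/\mathrm U(1)^3$, which consists of the pairs of a negative line and a plane containing it. The next proposition, together with Theorems 3.1.1 and 3.2.2, shows that such a quotient can have arbitrarily many moduli.

**Proposition 3.4.2.** *The threefolds $\mathbf P(E_t)$ form a deformation of $\mathbf P(T)$ over a base of dimension $d(Y)$, in which each isomorphism class occurs only finitely many times.*

*Proof.* Take $U$ as in Lemma 1.2.3. Since $Y$ contains no rational curves, the only rational curves in $\mathbf P(E_t)$ are the fibers over $Y$. Hence an isomorphism $\mathbf P(E_s)\to\mathbf P(E_t)$ covers some $f\in\mathrm{Aut}(Y)$, and $E_s\simeq f^*E_t\otimes L$ for a line bundle $L$.

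Both $E_s$ and $f^*E_t$ have determinant $K^{-1}$, so $L^2\simeq\mathcal O_Y$. There are only finitely many such pairs $(f,L)$. For a given $t$, each pair determines at most one $s$, by Lemma 1.2.3. ∎

## List of notation

- $B$, $Y$, $K$: beginning of Section 1
- $T$, $\Omega$, $\mathcal E$: 1.1.1
- $\kappa$, $E_t$, $\mathrm{Def}(Y)$, $d(Y)$: 1.2.2
- $\mathcal F$, $A_F$, $r(F)$, $\xi_F$: 2.1.2
- $m(F)$, $\delta(Y,A)$: 2.1.3
- $\lambda(\sigma)$: 2.2.1
- $\psi$, $\Lambda(N)$: 3.2.1
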